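\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mtc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\title{Moduli of Curves and K-stability of Surface Pairs in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces of curves of genus three, four and six are birational to K-moduli spaces of log del Pezzo pairs, via the map that remembers only the boundary curve. We prove that this happens in no other genus $g\geq 3$, whatever the surface, its singularities and the boundary. Such a map can be dominant exactly when $g\leq 7$. More generally, for every $g\geq 3$ we determine the largest dimension of a subvariety of $M_g$ that is dominated in this way.
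\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to compactify a moduli space of curves is to place the curve in the boundary of a log del Pezzo pair and pass to the K-moduli space of the pair. This has been carried out for plane quartics \cite{ADL19}, for $(3,3)$-curves on a quadric \cite{ADLW25,ADLLZ26}, and by Zhao for curves in $|-2K|$ on the quintic del Pezzo surface \cite{Zha22}. The resulting spaces are birational to $M_3$, $M_4$ and $M_6$. Their wall crossings relate GIT quotients, the Hassett--Keel program and period spaces of K3 surfaces.

Each construction starts from a projective model that is special to its genus, and one would like to know how far the method reaches. The classification of smooth del Pezzo surfaces does not settle this. K-moduli spaces exist for all klt log del Pezzo pairs $(X,\Delta)$. Here $X$ has unbounded Picard rank and Gorenstein index, and $\Delta$ may have many components, which need not be proportional to $-K_X$. In this paper we answer the question in that generality.

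By a \emph{K-moduli component of genus $g$} we mean an irreducible component of a K-moduli space of log del Pezzo pairs, together with a choice of boundary component $C$ of geometric genus $g$ on its general member (Definition \ref{component}). Sending $(X,\Delta,C)$ to the normalization of $C$ defines the \emph{forgetful map} $\varphi$ to $M_g$.

\begin{theorem}\label{main} \textup{(cf. Section \ref{birational})}
Let $g\geq 3$.
\begin{enumerate}
\item Some K-moduli component of genus $g$ has dominant forgetful map if and only if $g\leq 7$.
\item Some K-moduli component of genus $g$ has birational forgetful map if and only if $g\in\{3,4,6\}$.
\end{enumerate}
\end{theorem}

Thus the three known genera are the only ones, and genus six is the last. In higher genus the method compactifies proper subvarieties of $M_g$, and we find exactly how large these can be. Let $\mu(g)$ be the maximal dimension of the image of $\varphi$ over all K-moduli components of genus $g$.

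\begin{theorem}\label{mu} \textup{(cf. Theorem \ref{upper} and Proposition \ref{examples})}
We have $\mu(g)=3g-3$ for $3\leq g\leq 7$ and $\mu(g)=2g+1$ for $g\geq 18$. The remaining values are
\[
\begin{array}{c|cccccccccc}
g&8&9&10&11&12&13&14&15&16&17\\ \hline
\mu(g)&20&22&23&25&27&28&31&32&33&36
\end{array}
\]
For $g\geq 21$, an image of dimension $\mu(g)$ is dense in the trigonal locus.
\end{theorem}

In particular, no divisor of $M_g$ arises in this way once $g\geq 9$.

The closest earlier work concerns general curves that move on rational surfaces. It goes back to B.~Segre \cite{Seg30}; see \cite{CC11,Ver13,Ser15} for modern accounts and extensions. Our use of adjoint systems belongs to that tradition. A general curve of genus at most ten does move on a rational surface, so rationality alone cannot give Theorem \ref{main}.

We use the Fano condition twice. First, it forces the curve on a general member of a K-moduli component to be smooth on the minimal resolution $S$. Second, when $K_S^2\leq 0$ it imposes at least $2-K_S^2$ independent conditions on the moduli of $S$, which offsets the unbounded Picard rank. Their independence comes from Bogomolov--Sommese vanishing, an argument modelled on Hacking and Prokhorov's proof of unobstructedness \cite{HP10}. The divisor $2K_S+C$ then sorts the pairs into three types, and each type gives a bound. Birationality is excluded in genus seven by the strong Franchetta theorem. Genus five needs a further argument about line sections of plane quintics.

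\medskip
\noindent\textbf{The organization of the paper.}
Section 2 collects facts on K-moduli and on surfaces of Fano type. Section 3 describes the general member of a K-moduli component. The upper bounds of Theorem \ref{mu} are proved in Section 4 and attained in Section 5. Section 6 completes the proof of Theorem \ref{main} and says what remains open.

\section{Preliminaries}

\begin{convention}
The ground field is $\mb{C}$. Singularities of pairs are as in \cite{KM98}. A \emph{log del Pezzo pair} is a projective klt surface pair $(X,\Delta)$, with $\Delta$ an effective $\mb{Q}$-divisor, such that $-(K_X+\Delta)$ is ample.
\end{convention}

\subsection{K-moduli of log del Pezzo pairs}

\begin{theorem}\label{kmoduli} \textup{(cf. \cite{Xu25}, \cite[Section 2]{XZ26})}
Fix a positive integer $N$ and a number $V>0$. The K-semistable log del Pezzo pairs with $N\Delta$ integral and $(K_X+\Delta)^2=V$ form an Artin stack of finite type. It has a projective good moduli space whose points are the K-polystable pairs. The K-stable pairs form an open Deligne--Mumford substack.
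\end{theorem}

A K-polystable pair with finite automorphism group is K-stable, since its product test configurations are trivial.

The flatness condition on $N\Delta$ in Theorem \ref{kmoduli} is K-flatness. It is automatic for a relative Mumford divisor over a reduced base \cite[Chapter 7]{Kol23}. In particular it holds when a boundary curve moves in its linear system on a fixed surface. This is the only kind of deformation that we need to be admissible for our negative results. They therefore apply equally to the variants of the theory in which $\Delta=\sum c_iD_i$ is marked.

\subsection{Surfaces of Fano type}

A smooth projective surface $S$ is \emph{of Fano type} if there is a klt pair $(S,B)$ with $-(K_S+B)$ nef and big. The minimal resolution $\pi:S\to X$ of a log del Pezzo pair is an example, with $K_S+B=\pi^*(K_X+\Delta)$.

\begin{lemma}\label{ft}
Let $S$ be a smooth surface of Fano type.
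\begin{enumerate}
\item $S$ is rational, $-K_S$ is big, and every nef divisor on $S$ is semiample.
\item The contraction of a $(-1)$-curve on $S$ is again of Fano type.
\item An integral curve $C\subseteq S$ with $p_a(C)\geq 2$ has $C^2>0$ and $-K_S\cdot C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bigness is clear, and Kawamata--Viehweg vanishing gives $H^1(\mtc{O}_S)=0$. So $S$ is rational by Castelnuovo's criterion. Semiampleness follows from the base point free theorem.

(2) Let $\sigma:S\to S'$ be the contraction and put $B'=\sigma_*B$. Then $-(K_{S'}+B')$ is nef and big. The negativity lemma gives $\sigma^*(K_{S'}+B')\leq K_S+B$, so $(S',B')$ is klt.

(3) Let $a<1$ be the coefficient of $C$ in $B$. Then
\[
0<2p_a(C)-2=(K_S+B)\cdot C-(B-aC)\cdot C+(1-a)C^2\leq(1-a)C^2.
\]
Hence $C$ is nef and big, and it meets the big divisor $-K_S$ positively.
\end{proof}

For a smooth curve $C$ on a smooth surface $S$, we will use the exact sequences
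\begin{gather}
0\to T_S(-C)\to T_S(-\log C)\to T_C\to 0,\label{seq1}\\
0\to T_S(-\log C)\to T_S\to N_C\to 0.\label{seq2}
\end{gather}
The first order deformations of $(S,C)$ are classified by $H^1(T_S(-\log C))$.

\begin{lemma}\label{novf}
If $S$ is a smooth projective rational surface and $C\subseteq S$ is a smooth curve of genus at least two, then $H^0(T_S(-\log C))=0$.
\end{lemma}

\begin{proof}
Since $H^0(K_S+C)\simeq H^0(K_C)$, the divisor $K_S+C$ is effective. Therefore $T_S(-C)\simeq\Omega_S(-K_S-C)$ is a subsheaf of $\Omega_S$, which has no nonzero sections. Now use \eqref{seq1} and $H^0(T_C)=0$.
\end{proof}

\subsection{Three classical results}\label{classical}

\begin{enumerate}
\item[(a)] \emph{Bogomolov--Sommese vanishing} \cite[Corollary 6.9]{EV92}. If $\Gamma$ is a simple normal crossing divisor, possibly empty, on a smooth projective surface $S$, then $\Omega_S(\log\Gamma)$ has no big invertible subsheaf.
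\item[(b)] \emph{The strong Franchetta theorem} \cite{Mes87}. For $g\geq3$, every rational section of the universal Picard variety over $M_g$ is a power of the canonical bundle.
\item[(c)] \emph{Quadrics in $\mb{P}^4$} \cite[Chapter VI]{Bea77}, \cite[Chapter XIII]{HoP52}. A general canonical curve of genus five is the base locus of a general net of quadrics. The discriminant of such a net is a general plane quintic. If the discriminant of a net is smooth, then all its members have corank at most one. A pencil with nonzero discriminant whose members have corank at most one is determined up to projective equivalence by the projective equivalence class of its discriminant binary quintic.
\end{enumerate}

\section{The general member of a K-moduli component}

\begin{lemma}\label{stable}
A K-polystable log del Pezzo pair with a boundary component $C$ of geometric genus at least two is K-stable.
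\end{lemma}

\begin{proof}
The connected group $\Aut^0(X,\Delta)$ preserves $C$. Its action lifts to the minimal resolution of $X$, and then to the successive blow-ups at the singular points of the strict transform of $C$. So it is trivial by Lemma \ref{novf}.
\end{proof}

Let $M$ be an irreducible component of a K-moduli space whose general member has a boundary component of geometric genus $g\geq 3$. By Lemma \ref{stable} this member is K-stable. In the reduced K-moduli stack, choose a nonempty smooth connected open substack $\mtc{M}^\circ$ of K-stable pairs lying over $M$. After shrinking $\mtc{M}^\circ$, the irreducible components of the boundary are parametrized by a finite \'etale cover of $\mtc{M}^\circ$, and their normalizations form a smooth family.

\begin{defn}\label{component}
A \emph{K-moduli component of genus $g$} is a connected component $\mtc{N}$ of this cover over which the curves have genus $g$. Its points are triples $(X,\Delta,C)$, and it has a forgetful map $\varphi:\mtc{N}\to M_g$. We call $\varphi$ \emph{birational} if it is dominant and generically injective on isomorphism classes of triples.
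\end{defn}

We will freely replace $\mtc{N}$ by a dense open substack. The next proposition holds for each such choice.

\begin{prop}\label{smooth}
Let $(X,\Delta,C)\in\mtc{N}$, and let $c$ be the coefficient of $C$ in $\Delta$. Let $\pi:S\to X$ be the minimal resolution and $C_S$ the strict transform of $C$.
\begin{enumerate}
\item For general $C'\in|C_S|$, the triple $\big(X,\Delta+c(\pi_*C'-C),\pi_*C'\big)$ belongs to $\mtc{N}$.
\item The curve $C_S$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $U\subseteq|C_S|$ be the open set of integral curves whose images are not among the other components of $\Delta$. It contains $C_S$. A klt surface is $\mb{Q}$-factorial, and moving $C'$ does not change the $\mb{Q}$-linear equivalence class of the boundary. So near $[C_S]$ the indicated pairs form a family of log del Pezzo pairs. By openness of K-stability, after shrinking $U$ this family defines a morphism $U\to\mtc{M}^\circ$. The curves $\pi_*C'$ lift it to the \'etale cover. The lift sends $[C_S]$ into the open substack $\mtc{N}$, and hence also a neighbourhood of $[C_S]$.

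(2) Put $p=p_a(C_S)$ and $e=-K_S\cdot C_S$, so that $e>0$ by Lemma \ref{ft}. Riemann--Roch gives $\dim|C_S|\geq p-1+e$. Resolve the base points of $|C_S|$ by $\widetilde S\to S$, and let $\widetilde C$ be the strict transform of a general member. It is smooth by Bertini's theorem and has genus $g$ by (1). Its normal bundle satisfies
\[
h^0(N_{\widetilde C})\geq p-1+e,\qquad \deg N_{\widetilde C}=2g-2-K_{\widetilde S}\cdot\widetilde C\leq 2g-2+e.
\]
Suppose that $p>g$. Then $h^0(N_{\widetilde C})\geq g+e>g$, so $N_{\widetilde C}$ is nonspecial. The degree bound now gives $h^0(N_{\widetilde C})\leq g-1+e$, a contradiction. Thus $p=g$.
\end{proof}

\section{Curves on surfaces of Fano type}

In this section $(\mtc{S},\mtc{C})\to T$ is a family of smooth surfaces of Fano type, with smooth curves of genus $g\geq3$ on them, over an irreducible variety. Let $\nu$ be the dimension of the image of $T$ in $M_g$. We bound $\nu$. By Proposition \ref{smooth}, this bounds the image of every forgetful map.

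\subsection{Minimal pairs}

Call $(S,C)$ \emph{minimal} if $C\cdot E\geq2$ for every $(-1)$-curve $E$. Contracting a $(-1)$-curve with $C\cdot E\leq1$ maps $C$ isomorphically onto its image, preserves the Fano type property, and increases $-K_S\cdot C$ by $C\cdot E$. We can perform such contractions on the geometric generic fibre and spread them out. Thus, after a generically finite base change and shrinking, we may assume that $T$ is smooth and that a very general fibre $(S,C)$ is minimal.

Write $K=K_S$ and set
\[
L=2K+C,\qquad d=K^2,\qquad e=-K\cdot C,\qquad \ell=-K\cdot L=e-2d.
\]
The adjunction formula $2g-2=(L-2K)\cdot(L-K)$ reads
\begin{equation}\label{genus}
2g-2=L^2+3\ell+2d.
\end{equation}

\begin{lemma}\label{types}
A minimal pair is of one of the following types.
\begin{enumerate}
\item[\textup{(I)}] $L$ is not nef. Then $C$ has gonality at most three or is a plane quintic.
\item[\textup{(II)}] $L$ is nef and $L^2=0$. Then $\ell=2a$ and $g=3a+d+1$ for an integer $a\geq0$. If $a=0$ then $C\sim-2K$. If $a>0$ then $C$ has a map of degree four to $\mb{P}^1$.
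\item[\textup{(III)}] $L$ is nef and big. Then $2\ell\leq g-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is nef, $L$ is nonnegative on the $K$-nonnegative part of the Mori cone. If $L$ is not nef, the cone theorem therefore gives a $K$-negative extremal ray on which $L$ is negative. By minimality this ray is not spanned by a $(-1)$-curve. So either $S=\mb{P}^2$ and $\deg C\leq5$, or $S$ is a Hirzebruch surface and $C$ has degree at most three on the fibres of a ruling. This is (I).

Suppose that $L$ is nef and $L^2=0$. If $L\equiv0$, then $L\sim0$ because $S$ is rational, and we take $a=0$. Otherwise $L$ is semiample and defines a fibration over $\mb{P}^1$, with general fibre $F$. Since $-K$ is big, we have $K\cdot F<0$, so $F\simeq\mb{P}^1$ and $K\cdot F=-2$. The fibration has a section, hence $L\sim aF$ with $a$ a positive integer. Then $\ell=2a$, and $L\cdot F=0$ gives $C\cdot F=4$. In both cases the genus is given by \eqref{genus}.

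If $L$ is nef and big, Kawamata--Viehweg vanishing gives
\[
0\leq h^0(K+L)=1+\tfrac12(L^2-\ell).
\]
Substituting $L^2\geq\ell-2$ in \eqref{genus} yields $2\ell\leq g-d$.
\end{proof}

\subsection{Counting moduli}

A rational surface with $K^2=d$ has $10-2d$ expected moduli, and this number is unbounded. The Fano type condition removes enough of them for our purpose.

\begin{lemma}\label{conditions}
Let $t\in T$ be very general, with fibre $S$, and let $\kappa$ be the rank of the Kodaira--Spencer map $T_tT\to H^1(T_S)$. Then $\kappa-h^0(T_S)\leq10-2d$. If $d\leq0$, then $\kappa-h^0(T_S)\leq8-d$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be any simple normal crossing divisor on $S$. Since $-K$ is big, Serre duality and \S\ref{classical}(a) give
\begin{equation}\label{bs}
H^2(T_S(-\log\Gamma))\simeq\operatorname{Hom}\big(\mtc{O}_S(-K),\Omega_S(\log\Gamma)\big)^*=0.
\end{equation}
Taking $\Gamma=0$ and applying Riemann--Roch, we find $h^1(T_S)-h^0(T_S)=10-2d$. This proves the first bound.

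Assume now that $d\leq0$. Let $-K=P+\sum a_i\Gamma_i$ be the Zariski decomposition. The negative part is at most the boundary $B$ in the definition of Fano type. So $(S,\sum a_i\Gamma_i)$ is klt, and in particular $a_i<1$. The nef and big divisor $P$ defines a birational morphism $\psi:S\to\overline S$ that contracts every $\Gamma_i$, with $K+\sum a_i\Gamma_i=\psi^*K_{\overline S}$. Hence $\overline S$ is klt and has rational singularities. It follows that the $\Gamma_i$ are smooth rational curves with simple normal crossings.

Put $b_i=-\Gamma_i^2$ and $I=\{i:b_i\geq3\}$. From $P\cdot\Gamma_i=0$ and $K\cdot\Gamma_i=b_i-2$ we get $d=P^2-\sum a_i(b_i-2)$. Therefore
\[
\sum_{i\in I}(b_i-2)\ \geq\ \sum_i a_i(b_i-2)\ =\ P^2-d\ >\ -d\ \geq\ 0.
\]
So $I$ is nonempty, and
\[
\sum_{i\in I}h^1(N_{\Gamma_i})=\sum_{i\in I}(b_i-1)\geq 2-d.
\]
Let $\Gamma=\sum_{i\in I}\Gamma_i$. The quotient $T_S/T_S(-\log\Gamma)$ is $\bigoplus_{i\in I}N_{\Gamma_i}$, so \eqref{bs} shows that
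\begin{equation}\label{obs}
H^1(T_S)\longrightarrow\bigoplus_{i\in I}H^1(N_{\Gamma_i})
\end{equation}
is surjective.

The relative Hilbert scheme of $\mtc{S}/T$ has countably many components and $t$ is very general. By generic smoothness, each $\Gamma_i$ therefore deforms with $S$ in every direction of $T_tT$. So the Kodaira--Spencer map lands in the kernel of \eqref{obs}, and
\[
\kappa-h^0(T_S)\leq(10-2d)-(2-d)=8-d.\qedhere
\]
\end{proof}

\begin{prop}\label{count}
We have $\nu\leq g+9+\ell$. If $d\leq0$, then $\nu\leq g+7+d+\ell$.
\end{prop}

\begin{proof}
The number $\nu$ is the rank of the Kodaira--Spencer map $T_tT\to H^1(T_C)$ at a general point. This map factors through $H^1(T_S(-\log C))$. By \eqref{seq2} and Lemma \ref{novf}, the kernel of $H^1(T_S(-\log C))\to H^1(T_S)$ has dimension $h^0(N_C)-h^0(T_S)$. Hence
\[
\nu\leq h^0(N_C)-h^0(T_S)+\kappa.
\]
Since $e>0$, the bundle $N_C$ is nonspecial and $h^0(N_C)=g-1+e=g-1+\ell+2d$. Now apply Lemma \ref{conditions}.
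\end{proof}

\subsection{The upper bound}

Define
\[
\mu_{\mathrm{I}}(g)=2g+1,\qquad
\mu_{\mathrm{II}}(g)=\min\Big\{2g+3,\ g+9+2\Big\lfloor\frac{g-2}{3}\Big\rfloor\Big\},\qquad
\mu_{\mathrm{III}}(g)=g+9+\Big\lfloor\frac{g-1}{2}\Big\rfloor.
\]

\begin{theorem}\label{upper}
Let $g\geq8$. Then $\nu$ is at most $\mu_{\mathrm{I}}(g)$, $\mu_{\mathrm{II}}(g)$ or $\mu_{\mathrm{III}}(g)$, according to the type of the very general minimal pair.
\end{theorem}

\begin{proof}
Curves with a map of degree $k$ to $\mb{P}^1$ depend on at most $2g+2k-5$ moduli. This settles type (I), since plane quintics have genus six.

In type (II) the same count gives $\nu\leq2g+3$ when $a>0$. When $a=0$, Proposition \ref{count} gives $\nu\leq g+9\leq 2g+3$. For the other term of the minimum, recall that $a=(g-1-d)/3$. If $d\geq1$, then $a\leq\lfloor(g-2)/3\rfloor$ and $\nu\leq g+9+2a$. If $d\leq0$, then
\[
\nu\leq g+7+d+\frac{2(g-1-d)}{3}\leq g+9+\frac{2(g-4)}{3}\leq g+9+2\Big\lfloor\frac{g-2}{3}\Big\rfloor.
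\]

In type (III) with $d\geq1$ we have $\ell\leq\lfloor(g-1)/2\rfloor$, and Proposition \ref{count} gives the bound. If $d\leq0$, then $\nu\leq g+7+(g+d)/2\leq\mu_{\mathrm{III}}(g)$.
\end{proof}

The three bounds take the following values.
\[
\begin{array}{c|ccccccccccccc}
g&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
\mu_{\mathrm{I}}&17&19&21&23&25&27&29&31&33&35&37&39&41\\
\mu_{\mathrm{II}}&19&21&23&25&27&28&31&32&33&36&37&38&41\\
\mu_{\mathrm{III}}&20&22&23&25&26&28&29&31&32&34&35&37&38
\end{array}
\]
For $g\geq21$ we have $\mu_{\mathrm{II}}(g)\leq(5g+23)/3<2g+1$ and $\mu_{\mathrm{III}}(g)\leq(3g+17)/2<2g+1$. This proves the upper bounds in Theorem \ref{mu}. It also proves the last assertion there, because the trigonal locus is irreducible of dimension $2g+1$ and the hyperelliptic locus is smaller.

\section{K-moduli components with the largest image}

\begin{lemma}\label{realize}
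Consider an irreducible family of pairs $(S,C)$, where $S$ is a smooth del Pezzo surface of degree at most five and $C$ is a smooth curve of genus $g\geq 3$. If the curves depend on $\nu$ moduli, then $\mu(g)\geq\nu$.
\end{lemma}

\begin{proof}
We use the stability threshold $\delta=\inf_E A(E)/\mathsf{S}(E)$, where $E$ runs over prime divisors over the surface, $A$ is the log discrepancy, and
\[
\mathsf{S}_{S,\Delta}(E)=\frac{1}{(K_S+\Delta)^2}\int_0^\infty\vol(-K_S-\Delta-sE)\,ds.
\]
A log del Pezzo pair is K-stable if and only if $\delta>1$ \cite{Xu25}. Fix a member $(S,C)$ of the family. Then $\delta(S)>1$ by \cite{PW18}. Since $(S,C)$ is log canonical and $C$ is effective, for small $\varepsilon>0$ we have
\[
A_{S,\varepsilon C}(E)\geq(1-\varepsilon)A_S(E),\qquad
\mathsf{S}_{S,\varepsilon C}(E)\leq\frac{K_S^2}{(K_S+\varepsilon C)^2}\,\mathsf{S}_S(E).
\]
So $(S,\frac1NC)$ is K-stable for $N\gg0$. With the same $N$, this holds on a dense open subset of the family.

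Take an irreducible component $M$ of the K-moduli space that contains these pairs. The K-stable pairs for which $X$ is smooth and $N\Delta$ is a smooth curve of genus $g$ form a nonempty open subset of $M$. The forgetful map is a morphism on this subset, so its image has dimension at least $\nu$.
\end{proof}

Let $S$ be a smooth del Pezzo surface of degree $d\leq4$, let $L$ be a base point free divisor, and let $C\in|L-2K|$ be general. Then $C$ is smooth and connected, and its genus is given by \eqref{genus}. Choose a conic bundle $f:S\to\mb{P}^1$ with fibre $F$, and let $Z$ be the set of nodes of its $8-d$ singular fibres.

\begin{lemma}\label{lower}
As $S$ deforms and $C$ moves in $|L-2K|$, the curves $C$ depend on at least
\[
g+9+\ell-h^1(L-K-2F)-h^1(I_Z(L+2F))
\]
moduli.
\end{lemma}

\begin{proof}
We have $H^1(\mtc{O}_S)=H^1(\mtc{O}_S(C))=H^1(N_C)=0$. So the linear systems $|C|$ form a projective bundle over a versal deformation space of $S$. By \eqref{seq2}, the Kodaira--Spencer map of this family is onto $H^1(T_S(-\log C))$, which has dimension $(g-1+e)+(10-2d)=g+9+\ell$.

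By \eqref{seq1}, the kernel of $H^1(T_S(-\log C))\to H^1(T_C)$ is $H^1(T_S(-C))$. This is dual to $H^1(\Omega_S(L-K))$. The differential $df:\mtc{O}_S(-2F)\to\Omega_S$ vanishes exactly along the reduced scheme $Z$. Twisting its Koszul sequence gives
\[
0\to\mtc{O}_S(L-K-2F)\to\Omega_S(L-K)\to I_Z(L+2F)\to0,
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{examples}
Every value in Theorem \ref{mu} is attained.
\end{prop}

\begin{proof}
The cases $g=3,4,6$ are in \cite{ADL19,ADLW25,Zha22}.

A general trigonal curve lies on $\mb{F}_0$ or $\mb{F}_1$ (see \cite{Sch86}). Blowing up three general points places it on the quintic del Pezzo surface. So Lemma \ref{realize} gives $\mu(g)\geq2g+1$, which covers $g=16$ and $g\geq18$. In the other genera we combine Lemmas \ref{realize} and \ref{lower}.

\emph{Genus five.} Take $d=4$ and $L=0$. The divisor $D=-K-2F$ is nonzero and has anticanonical degree zero, so $h^0(D)=0$. Also $h^2(D)=h^0(2K+2F)=0$ and $\chi(D)=-1$. Thus $h^1(D)=1$. The four points of $Z$ lie on distinct fibres, so $h^1(I_Z(2F))=1$. We get $14-2=12$ moduli.

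\emph{Genus seven and eight.} Let $S$ be the blow-up of $\mb{P}^2$ at $k=9-d$ general points $p_1,\dots,p_k$, with $d=1$ or $2$. Let $L=H$ be the class of a line and let $F=H-E_1$. Then $\ell=3$ and $g=6+d$. The divisor
\[
L-K-2F=2H+E_1-E_2-\dots-E_k
\]
has $h^0=h^2=0$ and $\chi=7-k$, so $h^1=k-7$. The sections of $L+2F=3H-2E_1$ form the seven-dimensional space of cubics singular at $p_1$. Such a section vanishes on $Z$ exactly when the cubic passes through $p_2,\dots,p_k$. These $k-1\leq7$ conditions are independent, so $h^1(I_Z(L+2F))=0$. We get $18$ moduli for $g=7$ and $20$ for $g=8$.

\emph{Genus nine.} Let $S$ be the blow-up of $\mb{P}^1\times\mb{P}^1$ at seven general points. Let $F,F'$ be the two rulings and take $L=F+F'$. Then $d=1$, $\ell=4$ and $g=9$. We have $L-K-2F=F+3F'-\sum E_i$ and $L+2F=3F+F'$. Seven general points impose independent conditions on each of the eight-dimensional spaces of forms of bidegree $(1,3)$ and $(3,1)$. So both correction terms vanish, and we get $22$ moduli.

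\emph{The remaining genera.} Take $L=aF$ with $a\geq2$, so that $g=3a+d+1$ and $\ell=2a$. Kodaira vanishing gives $h^1(L-K-2F)=0$. The sections of $(a+2)F$ come from $\mb{P}^1$, so $h^1(I_Z(L+2F))=\max\{0,5-a-d\}$. We obtain
\[
\begin{array}{c|ccccccc}
(a,d)&(2,3)&(3,1)&(3,2)&(3,3)&(4,1)&(4,2)&(5,1)\\ \hline
g&10&11&12&13&14&15&17\\
\text{moduli}&23&25&27&28&31&32&36
\end{array}
\]
This exhausts the list.
\end{proof}

Theorem \ref{mu} is now proved. Theorem \ref{main}(1) follows, since $\mu(g)<3g-3$ for all $g\geq8$.

\section{Birational maps to the moduli of curves}\label{birational}

Birational forgetful maps exist for $g=3,4,6$ by \cite{ADL19,ADLW25,Zha22}. To prove Theorem \ref{main}(2), it remains to exclude $g=7$ and $g=5$.

\subsection{Genus seven}

\begin{lemma}\label{franchetta}
Let $\mtc{N}$ be a K-moduli component of genus $g\in\{5,7\}$ with birational forgetful map. Let $S_0$ be the minimal resolution of a general member, and let $(S,C)$ be a minimal pair obtained from it. Then $C\sim-2K_S$, and $S_0\to S$ is an isomorphism near $C$.
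\end{lemma}

\begin{proof}
A general curve $C$ has no nontrivial automorphisms and determines its triple. So $C\mapsto\mtc{O}_C(-K_{S_0})$ is a rational section of the universal Picard variety. Its degree $e_0$ is positive by Lemma \ref{ft}. Hence $e_0\geq2g-2$ by \S\ref{classical}(b).

On the minimal pair we have $e\geq e_0$. Equality holds only if each contracted curve is disjoint from $C$. A general curve of genus five or seven has gonality at least four and is not a plane quintic, so $L$ is nef by Lemma \ref{types}. Thus
\[
0\leq L\cdot C=2g-2-e\leq0.
\]
It follows that $e=e_0$ and $L\cdot C=0$. Since $C^2>0$ and $L^2\geq0$, the Hodge index theorem gives $L\equiv0$, and so $L\sim0$.
\end{proof}

In genus seven the lemma gives $\ell=0$. Proposition \ref{count} then bounds the dimension of the image by $16$, whereas $\dim M_7=18$. So no forgetful map in genus seven is birational.

\subsection{Genus five}

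Here a dimension count is not enough. The curves in $|-2K|$ on one fixed quartic del Pezzo surface form a $\mb{P}^{12}$, and $\dim M_5=12$. We need to know that such a family never contains a general curve exactly once.

Let $\beta$ be a binary quintic. We say that a line is \emph{of type $\beta$} for a plane quintic if the restriction of the quintic to the line is projectively equivalent to $\beta$. Such lines were counted by Cadman and Laza \cite{CL08}. We only need the following statement, which has a short direct proof.

\begin{lemma}\label{lines}
Let $\beta$ have at least three distinct roots. Then the number of lines of type $\beta$ for a general plane quintic is not one.
\end{lemma}

\begin{proof}
The $\PGL_2$-orbit of $\beta$ has dimension three. So the variety $J$ of pairs consisting of a quintic and a line of type $\beta$ is smooth and irreducible of dimension $2+3+15=20$. Suppose that the projection $p:J\to\mb{P}^{20}$ is birational.

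Choose coordinates with $\beta(1,0)=1$. Every point of $J$ is projectively equivalent to the line $\{z=0\}$ together with a quintic
\[
\beta(x,y)+z\,q(x,y)+z^2\,r(x,y,z).
\]
Moving the line to $z=\epsilon(ux+vy)$ changes the restriction by $\epsilon(ux+vy)q$ to first order. Hence $p$ is \'etale at this point if and only if $xq$ and $yq$ are linearly independent modulo $\mathfrak{gl}_2\cdot\beta$. This condition does not involve $r$. Since $p$ is birational, it holds for some $q$, which we fix.

Choose $\tau\in\mb{C}$ such that the coefficient of $x^4z$ in $\beta(x+\tau z,z)$ equals $q(1,0)$. Define $r(x,z)$ by
\[
\beta(x+\tau z,z)=x^5+q(1,0)\,x^4z+z^2\,r(x,z).
\]
For the quintic $G=\beta(x,y)+z\,q(x,y)+z^2\,r(x,z)$, both $\{z=0\}$ and $\{y=0\}$ are of type $\beta$. The map $p$ is \'etale at the first of these two points, hence a local isomorphism there. So $p^{-1}$ is defined at $[G]$. As $J$ is separated and irreducible, the fibre over $[G]$ must be a single point, a contradiction.
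\end{proof}

\begin{prop}
No K-moduli component of genus five has birational forgetful map.
\end{prop}

\begin{proof}
Suppose that $\mtc{N}$ is such a component. Shrink it so that $\varphi$ is injective, the curves have no nontrivial automorphisms and gonality four, and Lemma \ref{franchetta} applies to every member.

For a member of $\mtc{N}$, the surface $S$ is a weak del Pezzo surface of degree four. The system $|K_{S_0}+C|$ has moving part $|-K_S|$. It maps $S_0$ onto an intersection of two quadrics in $\mb{P}^4$ \cite{HW81} and restricts to the canonical embedding on $C$. So the triple singles out a pencil $\Pi$ in the net $\Sigma$ of quadrics through the canonical curve.

Let $\mathrm{Fl}$ be the $38$-dimensional variety of flags $\Pi\subseteq\Sigma$ of a pencil and a net of quadrics in $\mb{P}^4$. Let $Y\subseteq\mathrm{Fl}$ be the set of flags obtained from members of $\mtc{N}$, for all choices of a basis of $H^0(K_C)$. It is irreducible, constructible and $\PGL_5$-invariant. By assumption it maps injectively and dominantly to the Grassmannian of nets. In particular $\dim Y=36$.

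Fix a general $(\Pi,\Sigma)\in Y$, and let $\beta$ be the discriminant of $\Pi$. By \S\ref{classical}(c), $\beta$ is a line section of a general plane quintic. Binary quintics with at most two distinct roots have codimension three, while lines depend on two parameters. So $\beta$ has at least three distinct roots.

Let $Y_\beta\subseteq\mathrm{Fl}$ be the set of flags whose net has smooth discriminant and whose pencil is a line of type $\beta$. The orbit of $\beta$ is smooth of codimension two in $\mb{P}^5$, so $\dim Y_\beta\geq36$. By \S\ref{classical}(c), $Y_\beta$ is an open subset of
\[
\PGL_5\cdot\{(\Pi,\Sigma'):\Sigma'\supseteq\Pi\},
\]
and so it is irreducible.

Since $S_0\to S$ is an isomorphism near $C$, the system $|C|$ on $S_0$ is the pull-back of $|-2K_S|$. The latter is the system of quadric sections of the base locus of $\Pi$. Proposition \ref{smooth}(1) therefore shows that $(\Pi,\Sigma')\in Y$ for general $\Sigma'\supseteq\Pi$. Thus $Y$ contains a dense subset of $Y_\beta$, and the two have the same closure for dimension reasons.

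Consequently $Y_\beta$ maps birationally to the Grassmannian of nets. So a general plane quintic has exactly one line of type $\beta$, contrary to Lemma \ref{lines}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Further discussion}

Theorem \ref{upper} also applies at the Calabi--Yau end of the wall crossing. Let $(S,B)$ be a klt pair with $S$ smooth and $K_S+B\equiv0$, and let $C$ be a smooth component of $B$ of genus at least two. The computation in Lemma \ref{ft}(3) gives $C^2>0$. Lowering the coefficient of $C$ then shows that $S$ is of Fano type. So for $g\geq8$ a general curve is not a boundary component of such a pair. In particular, the K3 period map used in genus six has no analogue of this form in those genera.

Our results concern surfaces only, and the situation changes in higher dimension. Abban and Hattori \cite{AH26} realize GIT quotients of linear systems on K-polystable Fano varieties within K-moduli theory. This framework includes nets of quadrics in $\mb{P}^4$ and Mukai's models in genus seven, eight and nine. Cheltsov and Ross \cite{CR26} prove that the moduli space of rank two bundles with fixed odd determinant is K-stable for every curve of genus $g\geq3$. That Fano manifold has dimension $3g-3$. We do not know whether log Fano pairs of one fixed dimension $n\geq3$ can give birational K-moduli models of $M_g$ for infinitely many $g$.

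\end{document}
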